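# Matching Sequences from Unknown Sources with the Error Exponent of Known Sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $N$ unknown sources produces a training sequence of length $\alpha n$ and an observed sequence of length $n$, and the two collections are to be matched. If the sources were known, the best error exponent would be $E^*=-2\log a$, where $a$ is the largest Bhattacharyya coefficient between two of them. We show that a finite training ratio recovers this exponent exactly. A single test, which always makes a decision, attains $E^*$ for every set of sources with $E^*\le\log\alpha$, on any standard Borel alphabet. The limit $\log\alpha$ cannot be raised, and no such result holds for classification. For sequences of equal length we find the minimax exponent. It is $4\log\frac{2}{1+a}$ for two sources, and $6\log\frac{3}{2+a}$ for three or more sources when $a\ge 2/5$. The generalized likelihood matching attains the first value but not the second. Finally we let $N$ grow. Under a separation condition we locate the length at which matching becomes possible, show that it is the same for known and unknown sources, and reach it with an efficient algorithm.

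## I. Introduction

In multihypothesis testing, a sequence is attributed to one of several known sources. In statistical classification [2], [3], the sources are unknown and each is represented by a training sequence. Unnikrishnan [1] posed the corresponding matching problems, in which there are several observed sequences and no two come from the same source. The version with unknown sources describes an adversary who links anonymized histograms to an independent, labeled record of the same users [4].

For unknown sources, [1] follows Gutman [2]. It allows a "no-match" decision, prescribes the exponent of the mismatch probability, and finds the test that rejects least often. In applications a matching usually has to be produced, and the natural question is then how much is lost by not knowing the sources. The exponent of a forced decision is computed in [1] for known sources only. The case of unknown sources is left open there, as is the extension to continuous alphabets.

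We study this question when every sequence has a partner. One might expect some loss at every finite training ratio, and in classification this is so. In matching the loss disappears. If the training sequences are $\alpha$ times longer than the observed ones, every exponent up to $\log\alpha$ is attained with no knowledge of the sources, and $\log\alpha$ is the exact limit. When the lengths are equal there is a loss, for which we give a closed form. It is of second order for nearby sources, and it does not affect the threshold for matching a large population.

Later work on the problem of [1] has determined the tradeoff between mismatch and rejection [5] and has introduced sequential tests [6]. Low-complexity tests are given in [7], including kernel tests for continuous alphabets. To our knowledge, the exponents available for forced fixed-length decisions are achievability bounds with no matching converse. Tests that are as good as the likelihood ratio test are known for outlier detection [8], and for Neyman–Pearson classification above a critical training ratio [9]. In both cases one of the distributions is given, whereas here none is.

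For Gaussian data, Collier and Dalalyan [10] found the minimax separation rate for matching. Chen et al. [11] showed that linear assignment attains the sharp pairwise error rate under symmetry conditions on the signals. Our result for many sources is a counterpart of the latter for histograms, without symmetry conditions. Decomposing errors into cycles is standard in that literature [11], [12].

The form of our test is that of the competitive rules of Feder and Merhav [13] and Levitan and Merhav [14], and we treat general alphabets by growing partitions, following Tusnády [15]. Those methods do not say which exponents are attainable. That is decided here by a new inequality for Bhattacharyya coefficients along a cycle, together with matching constructions.

Section II states the problem. Section III treats long training sequences, and Section IV treats equal lengths and many sources. Section V discusses implementation and what remains open. The proofs are in the appendix.

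*Notation:* Logarithms are natural, $[N]=\{1,\dots,N\}$, and $D$ is the Kullback–Leibler divergence. The Bhattacharyya coefficient of $P$ and $Q$ is $a(P,Q)=\int\sqrt{dP\,dQ}$. On a finite alphabet it is the inner product of the nonnegative unit vectors $\sqrt P$ and $\sqrt Q$.

## II. Problem Statement

Let the alphabet $\mathsf Z$ be a standard Borel space, such as a finite set or $\mathbb R^d$. Fix $N\ge2$ and $\alpha\ge1$, and let $P=(P_1,\dots,P_N)$ be distinct distributions on $\mathsf Z$. There is one hypothesis $\mathcal H_\sigma$ for each permutation $\sigma$ of $[N]$. Under $\mathcal H_\sigma$, the training sequence $x_i$ of length $\lceil\alpha n\rceil$ and the observed sequence $y_{\sigma(i)}$ of length $n$ are i.i.d. with law $P_i$. All $2N$ sequences are independent. For $\alpha=1$ and finite $\mathsf Z$ this is problem (P2) of [1] with $M=N=K$. We call the indices of the training sequences *rows*.

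A test $\phi$ maps the sequences to a permutation, for each $n$. It may not depend on $P$. Its error probability and exponent are

$$P_e(\phi,P)=\max_\sigma \mathsf P_\sigma\{\phi\ne\sigma\},\qquad E(\phi,P)=\liminf_{n\to\infty}-\frac1n\log P_e(\phi,P).$$

Write $a_{ij}=a(P_i,P_j)$ and $a(P)=\max_{i\ne j}a_{ij}$. If $P$ is known, the best exponent is the least Chernoff information between two hypotheses [1, Sec. III-A]. This information equals $-2\log a_{ij}$ for hypotheses that differ by exchanging $i$ and $j$. For every pair it is at least $-2\log a(P)$, by the Bhattacharyya bound. No test can therefore exceed

$$E^*(P)=-2\log a(P).$$

Let $X_1,\dots,X_N,Y_1,\dots,Y_N$ be distributions on a set of $k$ letters. Unless we say otherwise, they are the empirical distributions of the sequences. The *cost* of explaining them by a matching $\sigma$ and sources $Q=(Q_1,\dots,Q_N)$ is

$$C_\sigma(Q)=\sum_{i=1}^N\big[\alpha D(X_i\|Q_i)+D(Y_{\sigma(i)}\|Q_i)\big].$$

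We use two standard tools.

**Lemma II.1** (Agrawal [16]). *If $\Gamma$ is the empirical distribution of $n$ independent samples from a law $\mu$ on $k$ letters, then $\mathsf E\,e^{(1-\varepsilon)nD(\Gamma\|\mu)}\le\varepsilon^{-(k-1)}$ for $0<\varepsilon<1$.*

Let $C_I$ be the part of the true cost $C_\sigma(P)$ contributed by a set $I$ of rows. By independence and Markov's inequality,

$$\mathsf P_\sigma\{C_I\ge t\}\le\varepsilon^{-2k|I|}e^{-(1-\varepsilon)nt}.\tag{1}$$

**Lemma II.2** (Change of measure). *Let $\sigma\neq\tau$, let $P,Q$ be tuples of sources on a finite set, and evaluate the costs at any fixed distributions $X_i,Y_j$. Every test satisfies $E(\phi,P)\le C_\sigma(P)$ or $E(\phi,Q)\le C_\tau(Q)$.*

Our main results are the following.

- The exact range of exponents over which ignorance of the sources costs nothing (Theorem III.2).
- The minimax exponent for sequences of equal length (Theorem IV.1).
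- The sharp threshold for matching many sources (Theorem IV.2).

## III. Optimal Matching with Long Training Sequences

Suppose first that $\mathsf Z$ is finite. Minimizing the cost over $Q$ gives $\sum_iw_{i\sigma(i)}$, where

$$w_{ij}=\alpha D(X_i\|M_{ij})+D(Y_j\|M_{ij}),\qquad M_{ij}=\frac{\alpha X_i+Y_j}{1+\alpha}.$$

Let $\sigma_0$ be a matching of minimum weight. This is the generalized likelihood matching of [1].

Our test also takes into account how well separated the candidate sources are. We fix a *target* $e(Q)$, the exponent we intend to attain when the sources are $Q$, and define the *score*

$$S(\sigma)=\inf_Q\{C_\sigma(Q)-e(Q)\}.$$

Two targets will be used:

- **(T1)** $e(Q)=\min\{E^*(Q),\log\alpha\}$.
- **(T2)** $\alpha=1$ and $e(Q)=f_\ell(a(Q))$, where $\ell\in\{2,3\}$, $\ell\ge\min\{N,3\}$, and

$$f_\ell(a)=2\ell\log\frac{\ell}{\ell-1+a}.$$

Note that $f_2(a)\ge f_3(a)\ge2(1-a)$. The next lemma is the main step.

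**Lemma III.1.** *For either target, all distributions $X_i,Y_j$, all tuples $P,Q$ and all $\sigma\ne\tau$,*

$$C_\sigma(P)+C_\tau(Q)\ge e(P)+e(Q).$$

*If $\sigma$ and $\tau$ differ on at least four rows, the left side is also at least $2e(P)$.*

Hence $S(\sigma)+S(\tau)\ge0$, and at most one matching has a negative score. The test $\phi^*$ outputs that matching if it exists, and $\sigma_0$ otherwise. For a general alphabet, fix refining finite partitions that generate the $\sigma$-field, the $n$th having $k_n=o(n)$ cells. Replace each sample by its cell and apply the same test.

**Theorem III.2.** *Let $N\ge2$ and $\alpha\ge1$.*

*(a) With target (T1), $E(\phi^*,P)\ge\min\{E^*(P),\log\alpha\}$ for every $P$. In particular,*

$$E(\phi^*,P)=E^*(P)\qquad\text{whenever}\qquad \alpha\,a(P)^2\ge1.$$

*(b) Suppose $|\mathsf Z|\ge N+1$ and $E_0>\log\alpha$. For every test $\phi$ there is a $P$ with $E(\phi,P)<E^*(P)<E_0$.*

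For example, training sequences twice as long as the observed ones are as good as exact knowledge of the sources whenever $a(P)\ge1/\sqrt2$. The same test serves all such sources, whether they are discrete, have densities, or neither.

### A. Comparison with the unconstrained problem

Without the one-to-one constraint, each observed sequence must be classified on its own. Consider one observed sequence and two training sequences. With known sources, the best exponent of the larger error probability is the Chernoff information $\operatorname{Ch}(P_1,P_2)$.

**Proposition III.3.** *Let $P_1\ne P_2$ have full support on a finite alphabet. For no finite $\alpha$ does a classifier attain the Chernoff information for all pairs of sources in a neighborhood of $(P_1,P_2)$.*

The difference has a simple cause. In classification, an error of size $t$ in the estimated sources has a cost of order $t^2$, but it changes the exponent by order $t$. In matching, the most likely error makes two observed sequences look alike. Such data lie on the decision boundary whatever the estimated sources are. The effect of a training error is then also of order $t^2$, and a finite $\alpha$ can outweigh it.

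## IV. Optimal Matching with Equal Lengths

We now take $\alpha=1$, as in [1]. By Theorem III.2(b), some loss is unavoidable.

**Theorem IV.1.** *Let $\alpha=1$ and $\ell=\min\{N,3\}$.*

*(a) With target (T2), $E(\phi^*,P)\ge f_\ell(a(P))$ for every $P$.*

*(b) Suppose $|\mathsf Z|\ge N+3$. Let $0<a<1$ if $N=2$, and $2/5\le a<1$ if $N\ge3$. Then*

$$\max_\phi\ \inf_{P:\,a(P)=a}E(\phi,P)=f_\ell(a)=\begin{cases}4\log\frac2{1+a},&N=2,\\[1mm] 6\log\frac3{2+a},&N\ge3.\end{cases}$$

*(c) On a finite alphabet, $\sigma_0$ attains $f_2(a(P))$ when $N=2$. When $N=3$ there are sources with $a(P)=1/2$ for which its exponent is below $1$, whereas $f_3(1/2)>1.09$.*

With known sources, the exchange of two sequences is always the dominant error. With unknown sources, the worst case is a cyclic confusion of three. As $a\to1$, both $f_\ell(a)$ and $E^*$ equal $2(1-a)+O((1-a)^2)$.

### A. Many sources

Let $|\mathsf Z|=k$ and let $N$ be arbitrary. Put

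$$h_{ij}=1-a_{ij},\qquad h=\min_{i\ne j}h_{ij},\qquad W(t)=\sum_{i<j}e^{-2th_{ij}}.$$

We repair $\sigma_0$ on cycles of length three. The *triple score* of three disjoint pairs $(i_s,j_s)$, $s=1,2,3$, is

$$\inf_{Q_1,Q_2,Q_3}\Big\{\sum_s\big[D(X_{i_s}\|Q_s)+D(Y_{j_s}\|Q_s)\big]-\frac23\sum_{s<s'}\big(1-a(Q_s,Q_{s'})\big)\Big\}.$$

A *move* is a 3-cycle $c$ on the rows. It changes $\sigma_0$ into $\sigma_0c$ and raises the weight by an amount $g(c)\ge0$. It is *admissible* if the three pairs it creates have a negative triple score. The algorithm is as follows.

1. Compute $\sigma_0$ and start with an empty family $\mathcal A$ of moves.
2. Scan the admissible moves $c$ in order of increasing $g(c)$.
   - If $c$ shares no row with a member of $\mathcal A$, add it to $\mathcal A$.
   - Suppose $c$ shares rows with exactly one member $c'$, and $\sigma_0c$ and $\sigma_0c'$ differ on exactly three rows. If $\sigma_0c$ has a negative triple score on those rows, replace $c'$ by $c$.
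   - In all other cases discard $c$.
3. Apply the moves in $\mathcal A$ to $\sigma_0$ and output the result.

**Theorem IV.2.** *For each $\varepsilon\in(0,1/2)$ there is a constant $A_\varepsilon$ such that the following hold for all $N,k,n,P$ with $nh\ge A_\varepsilon k$.*

*(a) The algorithm has $P_e\le W((1-\varepsilon)n)$.*

*(b) Every test, even one that knows $P$, has $P_e\ge1-\exp\{1-W((1+\varepsilon)n)\}$.*

To read this as a threshold, define $n^*$ by $W(n^*)=1$, and consider instances with $n^*h/k\to\infty$. We have $W(t+s)\le e^{-2sh}W(t)$ for $s\ge0$. So for every fixed $\delta>0$, the algorithm succeeds with probability tending to one when $n\ge(1+\delta)n^*$. When $n\le(1-\delta)n^*$, every test fails with probability tending to one, even with known sources. The repair is needed: the example in Theorem IV.1(c) shows that (a) is false for $\sigma_0$ alone.

## V. Practical Aspects, Extensions and Conclusions

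The algorithm of Section IV-A solves one assignment problem and computes $O(N^3)$ triple scores. Each triple score is a convex program. Indeed, with $u_s=\sqrt{Q_s}$, its objective is, up to terms that depend only on the data,

$$-4\sum_s\sum_zM_{i_sj_s}(z)\log u_s(z)+\tfrac13|u_1+u_2+u_3|^2.$$

This function is convex. On nonnegative vectors with $|u_s|\le1$, it decreases when any $u_s$ is scaled up. The constraints $|u_s|=1$ can therefore be relaxed to $|u_s|\le1$.

The exponents of $\phi^*$ can also be reached without examining $N!$ matchings. Our proofs use only the event $C_\sigma(P)<e(P)$. On this event $\min_QC_{\sigma_0}(Q)<e(P)$ as well, so by Lemma III.1, $\sigma_0$ differs from $\sigma$ on at most three rows. Scan the $O(N^3)$ matchings that are this close to $\sigma_0$. Replace the current one by the next whenever the next has a negative score on the rows where the two differ.

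Restricting to fewer rows cannot raise the cost or lower the target. Thus $\sigma$ has a negative score in every comparison, its rival has a positive one, and the scan ends at $\sigma$. Each comparison is a minimization over at most six distributions.

Several questions remain open. For $N\ge3$ and $a<2/5$, our proofs only place the equal-length minimax exponent between $f_3(a)$ and $f_2(a)$. For $\alpha>1$ we have not found the best exponents when $E^*>\log\alpha$. Theorem IV.2 does not cover alphabets larger than $nh/A_\varepsilon$. Finally, Proposition III.3 shows that the picture changes when some sequences have no partner.

## Appendix

For distributions $X,\mu,\nu$ on a finite set,

$$D(X\|\mu)+D(X\|\nu)\ge-2\log a(\mu,\nu).\tag{2}$$

When $a(\mu,\nu)>0$, the difference of the two sides is $2D(X\|R)$ with $R\propto\sqrt{\mu\nu}$, so equality holds for $X=R$. When $a(\mu,\nu)=0$, both sides are infinite.

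### A. Proof of Lemma II.2

Let $\mathsf Q$ be the law under which $x_i$ is i.i.d. $X_i$ and $y_j$ is i.i.d. $Y_j$. One of the events $\{\phi\ne\sigma\}$ and $\{\phi\neq\tau\}$ has $\mathsf Q$-probability at least $1/2$ for infinitely many $n$. Say it is the first. We may assume $C_\sigma(P)<\infty$. By the law of large numbers, $n^{-1}\log(d\mathsf Q/d\mathsf P_\sigma)\to C_\sigma(P)$ in $\mathsf Q$-probability. Along those $n$ we get $\mathsf P_\sigma\{\phi\ne\sigma\}\ge e^{-n(C_\sigma(P)+o(1))}$. ∎

### B. Proof of Lemma III.1

Put $u_i=\sqrt{P_i}$, $v_i=\sqrt{Q_i}$ and $\pi=\tau^{-1}\sigma$, and let $\pi$ move $d\ge2$ points. Applying (2) to each $X_i$ and $Y_j$ gives

$$C_\sigma(P)+C_\tau(Q)\ge-2\log\Pi,\qquad \Pi=\prod_{i:\,\pi(i)\ne i}\langle u_i,v_i\rangle^\alpha\langle u_i,v_{\pi(i)}\rangle.\tag{3}$$

We derive three bounds on $\Pi$ and then apply them to the two targets.

*Any $d$.* Grouping the factors by $v_j$ writes $\Pi$ as a product of $d$ terms $p^\alpha q$. Here $p=\langle u,v\rangle$ and $q=\langle u',v\rangle$, with $v=v_j$, $u=u_j$ and $u'=u_{\pi^{-1}(j)}$. The largest eigenvalue of the Gram matrix of $u,u'$ is $1+\langle u,u'\rangle$. It bounds $p^2+q^2$, so

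$$pq\le\tfrac12(1+\langle u,u'\rangle).\tag{4}$$

Now suppose $\langle u,u'\rangle\le\rho\le1$ and $\alpha\rho^2\ge1$, and let $\omega=2/(1+\rho^2)$. Since $2-\omega=\omega\rho^2$, the Gram matrix of $\sqrt\omega\,u$ and $u'$ is at most $2I$. Hence $\omega p^2+q^2\le2$. The function $t^\alpha(2-\omega t)$ is nondecreasing on $[0,1]$ because $\alpha\rho^2\ge1$. Taking $t=p^2$ gives

$$p^{2\alpha}q^2\le\frac{2\rho^2}{1+\rho^2}\le\rho.\tag{5}$$

The same bounds hold with the roles of $P$ and $Q$ exchanged.

*The case $d=2$.* Let the moved points be $1,2$, and put $c=\langle u_1,u_2\rangle$ and $c'=\langle v_1,v_2\rangle$. The vectors $u_\pm=(u_1\pm u_2)/2$ satisfy $|u_\pm|^2=(1\pm c)/2$, and likewise for $v_\pm$. Let $p$ be the mean of the two numbers $\langle u_i,v_i\rangle$, and $q$ the mean of the two numbers $\langle u_i,v_{\pi(i)}\rangle$. Then $\Pi\le p^{2\alpha}q^2$ and

$$p=\langle u_+,v_+\rangle+\langle u_-,v_-\rangle,\qquad q=\langle u_+,v_+\rangle-\langle u_-,v_-\rangle.$$

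By the Cauchy–Schwarz inequality,

$$pq\le\frac{(1+c)(1+c')}4,\qquad p^2+q^2\le\frac{(1+c)(1+c')+(1-c)(1-c')}2=1+cc'.\tag{6}$$

*The case $d=3$.* All sums here run over the three moved points. Write $u_i=\bar u+\tilde u_i$, where $\bar u$ is the mean of the three vectors, and let $\bar h$ be the mean of the three numbers $1-\langle u_i,u_j\rangle$. Then

$$s^2:=\tfrac13\sum|\tilde u_i|^2=1-|\bar u|^2=\tfrac23\bar h.$$

Define $\bar v,\tilde v_i,\bar h',s'$ in the same way. Put

$$\Theta=\sqrt{\alpha^2-\alpha+1},\qquad\gamma=1+\alpha-\Theta,\qquad\beta=\tfrac32(1+\alpha).$$

Since $\sum\tilde v_i=0$, we have $\frac13\sum|\alpha\tilde v_i+\tilde v_{\pi(i)}|^2=\Theta^2s'^2$. Two applications of Cauchy–Schwarz give

$$\frac13\sum\langle u_i,\alpha v_i+v_{\pi(i)}\rangle\le(1+\alpha)|\bar u||\bar v|+\Theta ss'\le\sqrt{(1+\alpha-\gamma s^2)(1+\alpha-\gamma s'^2)}.$$

By the weighted arithmetic–geometric mean inequality,

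$$\Pi\le\Big(1-\frac{\gamma\bar h}\beta\Big)^\beta\Big(1-\frac{\gamma\bar h'}\beta\Big)^\beta.\tag{7}$$

*Target (T2).* Here $\alpha=1$, $\gamma=1$ and $\beta=3$.

- If $d\ge4$, then (4) gives $-2\log\Pi\ge2f_2(a(P))\ge2e(P)$. By symmetry $-2\log\Pi\ge2e(Q)$, and we average the two bounds.
- If $d=2$, the first bound in (6) gives $-2\log\Pi\ge f_2(a(P))+f_2(a(Q))$.
- If $d=3$, then (7) gives $-2\log\Pi\ge f_3(a(P))+f_3(a(Q))$.

*Target (T1).* Let $b=\max\{a(P),\alpha^{-1/2}\}$ and $b'=\max\{a(Q),\alpha^{-1/2}\}$. Then $e(P)=-2\log b$ and $e(Q)=-2\log b'$, so we must show $\Pi\le bb'$.

If $d\ge4$, then (5) gives $\Pi\le b^2$, which is the second claim of the lemma. It also gives $\Pi\le b'^2$, so $\Pi\le bb'$.

If $d=2$, then (6) gives $\Pi\le t^\alpha(1+bb'-t)$ with $t=p^2\le1$. This function of $t$ is nondecreasing on $[0,1]$ because $\alpha bb'\ge1$. Hence $\Pi\le bb'$.

Let $d=3$ and $\rho=\min\{b,b'\}$. Suppose first that $\rho\le0.48$. Then $x=\rho^{2/3}<0.614$, so

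$$1+\rho^2-2\rho^{2/3}=(1-x)(1-x-x^2)>0.$$

This says that $2\rho^2/(1+\rho^2)\le\rho^{4/3}$. Applying (5) to the tuple that attains $\rho$ gives $\Pi\le\rho^2\le bb'$.

Suppose next that $\rho>0.48$. Lowering $\alpha$ can only increase $\Pi$, so we may take $\alpha=\rho^{-2}$. Then $\beta<9$. Squaring shows that $\Theta\le\alpha-\frac12+\frac1{2\alpha}$. With $t=1-b\in[0,0.52]$, it follows that

$$\gamma\ge1+\tfrac12(1-\rho)(1+\rho)\ge1+0.7t.$$

The function $9(1-(1-t)^{1/9})/t$ is convex, since its power series has nonnegative coefficients. It equals $1$ at $t=0$ and is below $1.36$ at $t=0.52$. It is therefore at most $1+0.7t$ on this interval. Since $\bar h\ge t$ and $(1-y/\beta)^\beta$ increases with $\beta$,

$$\Big(1-\frac{\gamma\bar h}\beta\Big)^\beta\le\Big(1-\frac{t(1+0.7t)}9\Big)^9\le1-t=b.$$

In the same way the other factor in (7) is at most $b'$. ∎

### C. Proof of Theorem III.2

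*(a)* Let $P^{(n)}$ be the sources after quantization. If $C_\sigma(P^{(n)})<e(P^{(n)})$, then $S(\sigma)<0$ and the test is correct. By (1),

$$P_e(\phi^*,P)\le\varepsilon^{-2Nk_n}\exp\{-(1-\varepsilon)\,n\,e(P^{(n)})\}.$$

By martingale convergence, the Bhattacharyya coefficients of the quantized sources converge to those of $P$. Thus $e(P^{(n)})\to e(P)$. Since $k_n=o(n)$, the exponent is at least $(1-\varepsilon)e(P)$. Let $\varepsilon\to0$.

*(b)* It suffices to treat $N=2$ on three letters. Any further sources can be point masses on further letters, with $X_i=Y_i=P_i$. This changes neither the costs nor $E^*$.

Let $P_1,P_2$ have full support. Put $a=a(P_1,P_2)$, $R=\sqrt{P_1P_2}/a$ and $\Lambda=\log(P_1/P_2)$. For functions $\xi_1,\xi_2$ on the alphabet, set

$$\zeta=\frac{\xi_1-\xi_2}2,\qquad P_i^t\propto P_ie^{t\xi_i},\qquad R^t\propto Re^{t\zeta}.$$

Evaluate the costs at $(X_1,X_2,Y_1,Y_2)=(P_1,P_2,R^t,R^{-t})$. Define $G(t)$ by $C_{\rm id}(P^t)=E^*(P^t)+G(t)$. At the same point, the transposition with sources $P^{-t}$ has cost $E^*(P^{-t})+G(-t)$.

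Let

$$B(t)=-2\log a+\sum_i\log\mathsf E_{P_i}e^{t\xi_i}-t\,\mathsf E_R(\xi_1+\xi_2).$$

We have $\log(R/P_1)=-\Lambda/2-\log a$ and $\log(R/P_2)=\Lambda/2-\log a$. Taylor expansion gives, up to $O(t^3)$,

$$\begin{aligned}
D(P_i\|P_i^t)&=\tfrac12t^2\operatorname{Var}_{P_i}\xi_i,\\
D(R^t\|P_1^t)+D(R^{-t}\|P_2^t)&=B(t)-t\operatorname{Cov}_R(\zeta,\Lambda)-t^2\operatorname{Var}_R\zeta,\\
E^*(P^t)&=B(t)-t^2\operatorname{Var}_R\big(\tfrac12(\xi_1+\xi_2)\big).
\end{aligned}$$

Therefore $G(t)=-t\operatorname{Cov}_R(\zeta,\Lambda)+t^2\Delta+O(t^3)$, where

$$\Delta=\frac\alpha2\big(\operatorname{Var}_{P_1}\xi_1+\operatorname{Var}_{P_2}\xi_2\big)+\operatorname{Cov}_R(\xi_1,\xi_2).$$

Suppose that $\operatorname{Cov}_R(\zeta,\Lambda)=0$, $\Delta<0$ and $E^*(P)<E_0$. Then $G(t)$ and $G(-t)$ are both negative for small $t\neq0$. By Lemma II.2, one of $P^t$ and $P^{-t}$ is the required tuple. It remains to arrange these three conditions.

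Choose $p\in(1/2,1)$ so that $a_0=2\sqrt{p(1-p)}$ satisfies $\log\alpha<-2\log a_0<E_0$. For $0<\delta'<\delta<1$, take

$$P_1=\big((1-\delta)p,\ (1-\delta)(1-p),\ \delta\big),\qquad P_2=\big((1-\delta')(1-p),\ (1-\delta')p,\ \delta'\big),$$

$$\xi_1=(1,-1,0),\qquad\xi_2=(-1,1,\theta).$$

Then $R(1)=R(2)=(1-r)/2$, where $r=\sqrt{\delta\delta'}/a$. Write $\lambda=\log\frac p{1-p}$ and $L=\log\frac{\delta(1-\delta')}{\delta'(1-\delta)}$. Direct computation gives

$$\operatorname{Cov}_R(2\zeta,\Lambda)=(1-r)(2\lambda-\theta rL),\qquad\operatorname{Cov}_R(\xi_1,\xi_2)=-(1-r).$$

Choose $\theta=2\lambda/(rL)$, so that the first covariance vanishes. Let $\delta'\to0$ with $\delta$ fixed. Then $r\to0$ and $\delta'\theta^2=4\lambda^2a^2/(\delta L^2)\to0$, so $\operatorname{Var}_{P_2}\xi_2\to a_0^2$. Now let $\delta\to0$. Then $\operatorname{Var}_{P_1}\xi_1\to a_0^2$ and $a\to a_0$. In this iterated limit $\Delta\to\alpha a_0^2-1<0$, so all three conditions hold for suitable $\delta$ and $\delta'$. ∎

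### D. Proof of Proposition III.3

Let $C=\operatorname{Ch}(P_1,P_2)$. Its defining optimization is solved by some $\lambda\in(0,1)$, and $R\propto P_1^\lambda P_2^{1-\lambda}$ satisfies $D(R\|P_1)=D(R\|P_2)=C$. Put $P_i^t=(1-t)P_i+tR$ and $\chi=\sum_z R(z)^2/P_1(z)-1>0$. Then

$$\operatorname{Ch}(P_1^t,P_2)\ge C-\log\mathsf E_R(P_1^t/P_1)^\lambda=C-\lambda t\chi+O(t^2).$$

Consider training laws $P_1,P_2$ and observed law $R$. The cost of explaining them by the first hypothesis with sources $(P_1^t,P_2)$ is

$$\alpha D(P_1\|P_1^t)+D(R\|P_1^t)=C-t\chi+O(t^2).$$

For small $t>0$ this is below $\operatorname{Ch}(P_1^t,P_2)$. Symmetrically, the second hypothesis with sources $(P_1,P_2^t)$ has cost below $\operatorname{Ch}(P_1,P_2^t)$. By the argument of Lemma II.2, every classifier falls short at one of these two pairs. ∎

### E. Proof of Theorem IV.1

*(a)* The proof of Theorem III.2(a) applies unchanged.

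*(b)* The lower bound is (a). For the upper bound, put $c^2=(1+(\ell-1)a)/\ell$ and $r^2=1-c^2$. For $t,z\in\mathbb Z_{2\ell}$ define

$$v_t(z)=\frac1{\sqrt{2\ell}}\Big(c+\sqrt2\,r\cos\frac{\pi(z-t+1/2)}\ell\Big).$$

These vectors are nonnegative if $c\ge\sqrt2\,r\cos(\pi/2\ell)$. That always holds for $\ell=2$, and it holds for $\ell=3$ when $a\ge2/5$. Moreover $\langle v_s,v_t\rangle=c^2+r^2\cos(\pi(s-t)/\ell)$. So they are unit vectors, with

$$\langle v_t,v_{t+1}\rangle=\frac{\ell-1+a}\ell,\qquad\langle v_t,v_{t+2}\rangle=a.$$

For $i\in\mathbb Z_\ell$, use coordinatewise products to define

$$P_i=v_{2i}^2,\qquad Q_i=v_{2i+1}^2,\qquad X_i\propto v_{2i}v_{2i+1},\qquad Y_i\propto v_{2i-1}v_{2i},$$

and let $\tau(i)=i+1$. Add $N-\ell$ point masses on new letters, fixed by $\tau$. Then $a(P)=a(Q)=a$.

By shift invariance, $D(Y_i\|P_i)=D(X_i\|Q_i)$ and $D(Y_{i+1}\|Q_i)=D(X_i\|P_i)$. The equality case of (2) now gives $C_{\rm id}(P)=C_\tau(Q)=f_\ell(a)$. Lemma II.2 completes the proof. The construction with $\ell=2$ also gives the upper bound $f_2(a)$ for every $N$ and every $a\in(0,1)$.

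*(c)* Let $N=2$, let the identity be the true matching, and write $M_i=M_{ii}$. Denote by $J(X,Y)$ the weight of a pair. It is symmetric and jointly convex, and

$$D(X_i\|P_i)+D(Y_i\|P_i)=J(X_i,Y_i)+2D(M_i\|P_i).$$

Suppose the transposition weighs no more than the identity. Then

$$J(X_1,Y_1)+J(X_2,Y_2)\ge J(X_1,Y_2)+J(Y_1,X_2)\ge2J(M_1,M_2).$$

With $M=(M_1+M_2)/2$, inequalities (2) and (4) give

$$C_{\rm id}(P)\ge2\sum_{i=1}^2\big[D(M_i\|M)+D(M_i\|P_i)\big]\ge-4\log\big(a(M,P_1)\,a(M,P_2)\big)\ge f_2(a_{12}).\tag{8}$$

The claim for $N=2$ follows from (1).

For $N=3$, let $P_i$ be uniform on $\{i,i+1\}\subset\mathbb Z_3$, so that $a(P)=1/2$. On these two letters let $X_i=(2/9,7/9)$ and $Y_i=(7/9,2/9)$. Put $d_0=D(X_i\|P_i)=0.1634\ldots$. Then

$$w_{ii}=2d_0>0.32,\qquad w_{i,i+1}=\tfrac49\log2<0.31.$$

So $\sigma_0$ is wrong for all empirical distributions near this point. By the change of measure in Lemma II.2, its exponent is at most $6d_0<0.99$. ∎

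### F. Proof of Theorem IV.2

*Packing.* Since $|\sqrt{P_i}-\sqrt{P_j}|^2=2h_{ij}$, the balls of radius $\sqrt{h/2}$ around the vectors $\sqrt{P_j}\in\mathbb R^k$ are disjoint. Comparing volumes gives

$$\log N\le k\log\big(1+\sqrt{2/h}\big)\le2k/h.\tag{9}$$

It also shows that, for each $i$ and each integer $t\ge1$, at most $(1+2\sqrt{t+1})^k\le4^{kt}$ indices $j$ satisfy $h_{ij}<(t+1)h$. Hence

$$\sum_{j\ne i}e^{-sh_{ij}}\le\sum_{t\ge1}(4^ke^{-sh})^t.$$

Put $\eta=\varepsilon/2$. If $A_\varepsilon$ is large enough, then

$$\sum_{j\ne i}\eta^{-2k}e^{-\eta nh_{ij}/2}\le\frac12\qquad\text{for all }i.\tag{10}$$

*A likely event.* Let the identity be the true matching. For a cycle $I=(i_1,\dots,i_L)$ of distinct rows, let $H_I=\sum_sh_{i_si_{s+1}}$, with indices modulo $L$. In particular $H_I=2h_{i_1i_2}$ when $L=2$. Set $\theta_2=1$, $\theta_3=2/3$, and $\theta_L=1/2$ for $L\ge4$. Let $\mathcal G$ be the event that $C_I<\theta_LH_I$ for every cycle.

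Let $\{i,j\}$ be an edge of $I$ with the smallest $h_{ij}$. Since $L\theta_L\ge2$ and $\theta_L\ge1/2$,

$$(1-\eta)\theta_LH_I\ge2(1-\varepsilon)h_{ij}+\eta H_I/2.$$

Therefore (1) gives

$$\mathsf P\{C_I\ge\theta_LH_I\}\le e^{-2(1-\varepsilon)nh_{ij}}\prod_{s=1}^L\eta^{-2k}e^{-\eta nh_{i_si_{s+1}}/2}.$$

By (10), the sum of the product over all undirected cycles of length $L$ through a given edge is at most $2^{-L}$. Summing over $L$ and $\{i,j\}$ gives $\mathsf P(\mathcal G^c)\le W((1-\varepsilon)n)$.

On $\mathcal G$ two facts hold.

**(F1)** *Shifting the true matching along a cycle of length $L\ne3$ strictly increases its weight.*

Suppose it does not. For $L=2$, (8) gives $C_I\ge2h_{i_1i_2}=H_I$, a contradiction. For $L\ge4$, the shifted matching with its minimizing sources has cost at most $C_I$ on these rows. By (3) and (4),

$$2C_I\ge2\sum_s\log\frac2{1+a_{i_si_{s+1}}}\ge H_I,$$

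again a contradiction.

**(F2)** *Any three true pairs have a negative triple score, and both of their cyclic shifts have a positive triple score.*

The first statement follows from the definition of $\mathcal G$. For $\alpha=1$, (7) gives $-2\log\Pi\ge2\bar h+2\bar h'$. By (3), the triple scores of two matchings that differ by a 3-cycle then have a nonnegative sum. This proves the second statement.

*Correctness on $\mathcal G$.* By (F1), all nontrivial cycles of $\sigma_0$ have length three. Call the disjoint moves $c_1,c_2,\dots$ that undo them *true moves*. They are admissible by (F2).

Let $c$ be any other admissible move. By (F2), $c$ meets some true move, and its three rows are not those of a single true move. Let $I$ consist of the rows of $c$ and of the true moves it meets. There are two possibilities.

- The rows of $c$ lie in three different cycles of $\sigma_0$, counting fixed points as cycles. Then $\sigma_0c$ acts on $I$ as one cycle of length $5$, $7$ or $9$.
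- Two rows lie in one true move and the third lies outside it. Then $\sigma_0c$ has cycle type $(1,3)$, $(2,2)$, $(1,5)$ or $(2,4)$ on $I$.

In the case of type $(1,3)$, the move $c$ shares two rows with a true move $c_s$, and its third row is matched correctly by $\sigma_0$. We then call $c$ a *decoy* of $c_s$.

If $c$ is not a decoy, (F1) shows that $\sigma_0c$ weighs more than the identity on $I$. So $g(c)$ exceeds the sum of $g(c_s)$ over the true moves it meets, and $c$ is scanned after all of them.

We claim that $\mathcal A$ always consists of all true moves scanned so far, together with some decoys of true moves not yet scanned. We check this for each kind of move.

1. *A true move $c_s$.* It can meet only its own decoys in $\mathcal A$. Any two of these intersect, so $\mathcal A$ contains at most one. If there is none, $c_s$ is added. If there is one, $c_s$ replaces it by (F2).
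2. *A decoy of an unscanned $c_s$.* It meets no true move in $\mathcal A$, so every outcome preserves the claim.
3. *A decoy of a scanned $c_s$.* It meets $c_s\in\mathcal A$ and cannot replace it, by (F2). It is discarded.
4. *Any other move $c$.* All true moves that it meets are in $\mathcal A$. If it meets only one member of $\mathcal A$, that member is a true move $c_s$, and $\sigma_0c$ has type $(5)$ or $(2,2)$ on $I$. Then $\sigma_0c$ and $\sigma_0c_s$ differ on more than three rows. In every case $c$ is discarded.

At the end $\mathcal A$ is exactly the set of true moves. This proves (a).

*The converse.* Call a pair $\{i,j\}$ *near* if $h_{ij}\le\varepsilon/8$. For a near pair, let $r_{ij}$ be the Bayes error, with equal priors, of testing $P_i^n\times P_j^n$ against $P_j^n\times P_i^n$.

Put $R=\sqrt{P_iP_j}/a_{ij}$ and $\Lambda=\log(P_i/P_j)$ on the support of $R$. Then

$$r_{ij}=\tfrac12a_{ij}^{2n}\,\mathsf E\,e^{-|T|/2},$$

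where $T$ is a sum of $n$ independent copies of $\Lambda(U)-\Lambda(U')$, with $U,U'$ independent and of law $R$. The inequality $\sqrt{xy}\,\log^2(x/y)\le4(\sqrt x-\sqrt y)^2$ gives $\mathsf ET^2\le16nh_{ij}/a_{ij}$. By Jensen's inequality, for $A_\varepsilon$ large enough,

$$r_{ij}\ge\tfrac12a_{ij}^{2n}e^{-2\sqrt{nh_{ij}/a_{ij}}}\ge e^{-(2+\varepsilon)nh_{ij}}.$$

Select disjoint near pairs greedily, in order of increasing $h_{ij}$, and let $\Sigma$ be the sum of their errors $r_{ij}$. Draw $\sigma$ uniformly and reveal all of it except the order within each selected pair. The remaining binary problems are independent. Every test is therefore correct with probability at most $\prod(1-r_{ij})\le e^{-\Sigma}$.

Each near pair $\{i,j\}$ shares an index with a selected pair $\{i',j'\}$ satisfying $h_{i'j'}\le h_{ij}$. Thus

$$e^{-2(1+\varepsilon)nh_{ij}}\le r_{i'j'}\,e^{-\varepsilon nh_{ij}}.$$

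By (10), the near pairs contribute at most $\Sigma$ to $W((1+\varepsilon)n)$. By (9), the other pairs contribute at most $N^2e^{-\varepsilon n/4}\le1$, provided $A_\varepsilon\ge16/\varepsilon$. Hence $\Sigma\ge W((1+\varepsilon)n)-1$, which proves (b). ∎
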